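\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\oa}{\overline a}
\newcommand{\ua}{\underline a}
\newcommand{\step}[1]{\par\medskip\noindent Step #1.}

\title{Strategic Stability and Pure Proper Equilibria in\\ Games with Strategic Complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
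We ask whether the pure, extremal, and monotone predictions of games with strategic complementarities survive refinements stronger than perfection. In every finite game with ordinal complementarities, the equilibria that are stable in the sense of Mertens have a largest and a smallest element. Both are pure, and each is found by two passes of best response iteration. Every such game also has a proper equilibrium in pure strategies. It can be chosen in the largest stable set, although a largest proper equilibrium may not exist. These equilibria are computable in polynomial time, depend only on ordinal preferences, and increase with incentives. In finite monotone supermodular Bayesian games, they are monotone in type. With finite and totally ordered actions, a pure monotone proper equilibrium exists for arbitrary type spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Games with strategic complementarities owe much of their use in economics to three properties. They have pure equilibria, the equilibrium set has a largest and a smallest element, and these bounds move monotonically with incentives; see Topkis (1979), Vives (1990), Milgrom and Roberts (1990), and Milgrom and Shannon (1994). Under private information, the bounds can also be monotone in type; see Van Zandt and Vives (2007).

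An extremal equilibrium may nevertheless rest on an indifference that any small mistake would break. He, Sun, and Xu (2026b) respond by constructing largest and smallest perfect equilibria. Perfection, however, only requires an equilibrium to survive \emph{some} mistakes. In a finite game, the largest perfect equilibrium is supported by the mistakes most favorable to it: opponents err toward their highest actions, however costly those are. There are two classical remedies. Properness (Myerson, 1978) requires costlier mistakes to be much rarer. Strategic stability (Kohlberg and Mertens, 1986; Mertens, 1989) requires a set of equilibria to survive \emph{all} small mistakes. These refinements capture backward and forward induction. Their general existence proofs are topological, and give neither pure strategies nor order structure. We ask whether complementarities restore both.

Towards an answer, we study finite games with any number of players and arbitrary action lattices. We impose only the ordinal conditions of Milgrom and Shannon (1994).

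Theorem~\ref{thm:stable} establishes a largest and a smallest stable equilibrium, both pure. To find the largest, we start from the highest actions and iterate best responses downward, with indifferent players expecting low mistakes. We then iterate upward, with indifferent players expecting high mistakes. The two stopping points are the smallest and largest elements of a stable set, which is the largest stable set in the weak set order. A few payoff comparisons thus give sharp bounds for a concept defined through algebraic topology.

Theorem~\ref{thm:proper} shows that this stable set contains a pure proper equilibrium. In particular, strategic complementarities guarantee that a pure proper equilibrium exists. The equilibrium we construct is proper, and belongs to a stable set, for every cardinal representation of the players' preferences. It also has monotone comparative statics. Unlike the perfect and the stable equilibria, the proper equilibria need not have a largest element.

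We next turn to monotone supermodular Bayesian games. With finitely many types and actions, the extremal stable equilibria and the pure proper equilibrium are all monotone, and they increase with beliefs (Theorem~\ref{thm:finite}). With finite chains of actions, a pure monotone proper equilibrium exists for arbitrary type spaces (Theorem~\ref{thm:general}).

The main difficulty is that the usual monotone methods do not apply to the perturbed games. Ordinal complementarities are not preserved by expectations; see Quah and Strulovici (2012). Even with supermodular payoffs, the natural proper response is not monotone in the stochastic order. We therefore iterate on rankings of actions, which we compare only through their restrictions to ordered pairs. If different players' mistakes are on separate scales, this iteration is monotone. Its limit determines a convex set of nearly pure strategies, in which a topological fixed point settles the remaining comparisons. A homotopy then connects that fixed point to the largest stable equilibrium.

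\medskip
\textbf{Literature review.}
Kultti and Salonen (1997) and Sobel (2019) study weak dominance under complementarities. Carbonell-Nicolau and McLean (2015) show that supermodular games have a pure perfect equilibrium and a Kohlberg--Mertens stable set of pure equilibria. Stable sets in that earlier sense need not be connected or contain a proper equilibrium. Che, Kim, and Kojima (2026) give comparative statics for perfect equilibria. He, Sun, and Xu (2026a, b) obtain perfect monotone equilibria and extremal perfect equilibria in Bayesian games. These results on perfection use cardinal complementarities. They allow infinite action spaces, which we do not treat. To our knowledge, neither pure proper equilibria nor extremal Mertens-stable equilibria were known to exist, even in finite supermodular games.

We borrow several tools. Trembles concentrated on extreme actions, and the passage to eventual best responses, come from the proof of Theorem~3 in He, Sun, and Xu (2026b). Neary (2026) combines downward and upward passes to describe the Nash equilibria reachable in binary-action games. The link between properness and lexicographic beliefs is due to Blume, Brandenburger, and Dekel (1991). We construct a stable set by running the existence argument of Mertens (1989) inside an absorbing face, in the spirit of Kalai and Samet (1984).

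Section~\ref{sec:model} sets up the game. Sections~\ref{sec:stable} and~\ref{sec:proper} treat stable and proper equilibria, Section~\ref{sec:bayes} adds private information, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{The model}\label{sec:model}

There are $N\ge2$ players. Player $i$ has a finite lattice of actions $A_i$, with smallest element $\ua_i$ and largest element $\oa_i$. Her payoff is $u_i:A\to\R$, where $A=\prod_jA_j$. Profiles are ordered coordinatewise, and $q=\sum_i|A_i|$. For $a<a'$ in $A_i$, the \emph{gain} from the higher action is
\[
\Delta_i^{a,a'}(x)=u_i(a',x)-u_i(a,x),\qquad x\in A_{-i}.
\]
We write $\Delta$ when the indices are clear.

\begin{assumption}\label{ass:ordinal}
For every player $i$,
\begin{enumerate}[label=(\alph*)]
\item $\sgn[u_i(a,x)-u_i(a\wedge a',x)]\le\sgn[u_i(a\vee a',x)-u_i(a',x)]$ for all $a,a'\in A_i$ and $x\in A_{-i}$;
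\item $\sgn\Delta_i^{a,a'}(x)$ is increasing in $x$ whenever $a<a'$.
\end{enumerate}
\end{assumption}

These conditions are quasisupermodularity and single crossing. They hold in every supermodular game. They are preserved when all action orders are reversed, so each result below on upper bounds has a counterpart for lower bounds.

Let $\Sigma=\prod_i\Sigma_i$ be the set of mixed profiles. We extend payoffs multilinearly and write $\BR_i(\sigma_{-i})$ for the set of pure best responses. For a pure profile $\alpha$, the notation $\tau\le\alpha$ means that each $\tau_i$ is supported on actions below $\alpha_i$. This is stochastic dominance, and $\tau\ge\alpha$ is defined in the same way.

A \emph{perturbation} $\eta=(\eta_i)_i$ specifies vectors $\eta_i\in\R_+^{A_i}$ of mistake probabilities. Put $|\eta_i|=\sum_a\eta_i(a)$ and $\|\eta\|=\max_i|\eta_i|$, and assume $\|\eta\|\le1/2$. We write $\eta\gg0$ if all coordinates are positive. A player who intends $\tau_i$ plays $\tau_i^\eta=\eta_i+(1-|\eta_i|)\tau_i$. The graph of perturbed equilibria is
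\[
\EE=\{(\eta,\tau)\mid\supp\tau_i\subseteq\BR_i(\tau_{-i}^\eta)\text{ for every }i\}.
\]
A profile $\tau$ is \emph{perfect} (Selten, 1975) if $(0,\tau)$ is a limit of points of $\EE$ with $\eta\gg0$.

\section{Stable equilibria}\label{sec:stable}

\subsection{Stable sets}

Let $P_\delta=\{\eta\mid\|\eta\|\le\delta\}$, a polytope of dimension $q$. For $E\subseteq\EE$, let $E_\delta$ and $\partial E_\delta$ be the parts of $E$ over $P_\delta$ and over its boundary. Put $E_0=\{\tau\mid(0,\tau)\in E\}$. Cohomology is \v Cech cohomology with coefficients in a fixed field.\footnote{Mertens (1989, 1991) works with homology and discusses the choice of coefficients. Our results hold for every field. The bounds use condition (ii) below only to make the projection surjective.}

\begin{definition}[Mertens, 1989]\label{def:stable}
A closed semialgebraic set $E\subseteq\EE$ is a \emph{stable germ} if, for all sufficiently small $\delta>0$,
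\begin{enumerate}[label=(\roman*)]
\item $E_\delta\setminus\partial E_\delta$ is connected and dense in $E_\delta$;
\item the projection induces a nonzero map $H^q(P_\delta,\partial P_\delta)\to H^q(E_\delta,\partial E_\delta)$.
\end{enumerate}
The \emph{stable sets} are the sets $E_0$ of stable germs and their Hausdorff limits. An equilibrium is \emph{stable} if it belongs to a stable set.
\end{definition}

Condition (ii) implies that every small perturbation has an equilibrium near $E_0$. Mertens shows that stable sets are connected, consist of perfect equilibria, and satisfy invariance and forward induction. Each contains a proper equilibrium, which in general is mixed.

\subsection{Extremal equilibria}

Fix an injective increasing function $h_i:A_i\to\R$ for each player. A list $(x^1,\ldots,x^m)$ of opponents' profiles induces a \emph{ranking} of $A_i$, by lexicographic comparison of the vectors
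\[
\bigl(u_i(a,x^1),\ldots,u_i(a,x^m),h_i(a)\bigr),
\]
with larger vectors ranked first. For a pure profile $\alpha$, let
\begin{align*}
L_i(\alpha)&=\text{the first action for the list }(\alpha_{-i},\ua_{-i},\oa_{-i}),\\
H_i(\alpha)&=\text{the first action for the list }(\alpha_{-i},\oa_{-i},\ua_{-i}).
\end{align*}
Both are best responses to $\alpha_{-i}$. An indifferent player expects low mistakes under $L$ and high mistakes under $H$. The maps $L$ and $H$ are increasing, and $L\le H$ (Lemma~\ref{lem:rank}). Hence each of the following iterations is monotone and stops within $q$ rounds:
\[
\gamma^+=\lim_kL^k(\oa),\qquad\beta^+=\lim_kH^k(\gamma^+).
\]
Together they use at most $6q^2$ payoff evaluations.

\begin{theorem}\label{thm:stable}
Under Assumption~\ref{ass:ordinal}, the stable equilibria have a largest and a smallest element, both pure. The largest is $\beta^+$. More precisely:
\begin{enumerate}[label=(\roman*)]
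\item every stable set $S$ satisfies $\tau\le\beta^+$ for all $\tau\in S$, and $\tau\le\gamma^+$ for some $\tau\in S$;
\item there is a stable set $S^+$ with smallest element $\gamma^+$ and largest element $\beta^+$.
\end{enumerate}
\end{theorem}

Thus $S^+$ is the largest stable set in the weak set order. The smallest stable equilibrium is obtained by reversing the action orders.

The two passes correspond to the two conditions in Definition~\ref{def:stable}. A stable set must survive low mistakes, so it contains a point below $\gamma^+$. From there, no small mistakes can push best responses beyond $\beta^+$, and connectedness keeps the whole set below that bound. Conversely, equilibria between $\gamma^+$ and $\beta^+$ can be continued as the mistakes turn from low to high, and the continuation ends at $\beta^+$.

\section{Proper equilibria}\label{sec:proper}

\subsection{Existence in pure strategies}

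\begin{definition}[Myerson, 1978]
A completely mixed profile $\sigma$ is \emph{$\varepsilon$-proper} if $u_i(a,\sigma_{-i})<u_i(a',\sigma_{-i})$ implies $\sigma_i(a)\le\varepsilon\sigma_i(a')$ for every $i$. A \emph{proper equilibrium} is a limit of $\varepsilon$-proper profiles as $\varepsilon\to0$.
\end{definition}

\begin{theorem}\label{thm:proper}
Under Assumption~\ref{ass:ordinal}, the game has a pure proper equilibrium $\pi^+$ that belongs to the stable set $S^+$. It can be computed in time polynomial in the size of the payoff table.
\end{theorem}

A proper equilibrium induces a sequential equilibrium in every extensive form with perfect recall that has the given normal form; see van Damme (1984) and Kohlberg and Mertens (1986). Any such extensive game therefore has a sequential equilibrium that is realization equivalent to $\pi^+$.

To see why the theorem does not follow from Tarski's theorem, suppose a player assigns weight proportional to $\varepsilon^k$ to her $k$th best action. Let her choose $(y,z)\in\{0,1\}^2$ at cost $c_1y+c_2z$, with $0<c_1<c_2$. Lowering $c_2$ below $c_1$ makes higher actions more attractive. Yet it reduces the probability of $y=1$ from about $\varepsilon$ to about $\varepsilon^2$.

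We instead work with the rankings themselves. Given a profile $\succ=(\succ_j)_j$ of rankings, let $\ell_i(\succ)$ list all of $A_{-i}$ lexicographically: $x$ precedes $y$ if $x_j\succ_jy_j$ at the smallest index $j$ where they differ. This list describes a player who regards any mistake by one opponent as infinitely rarer than any mistakes by opponents with higher indices. Let $\Psi_i(\succ)$ be the ranking of $A_i$ induced by $\ell_i(\succ)$. Define
\begin{equation}\label{eq:iteration}
\succ_i^0\ =\text{ the ranking that defines }H_i(\beta^+),\qquad\succ^{k+1}\ =\Psi(\succ^k).
\end{equation}
We show that the relative position of each ordered pair $a<a'$ changes at most once along this sequence. The first actions eventually form a constant profile, which is $\pi^+$. We do not need the positions of incomparable actions to settle.

\begin{corollary}[Comparative statics]\label{cor:cs}
Suppose that payoffs depend on a parameter $\theta$ in a partially ordered set and satisfy Assumption~\ref{ass:ordinal} at every $\theta$. If $\sgn\Delta_i^{a,a'}(x)$ is increasing in $\theta$ for all $i$, $a<a'$, and $x$, then $\gamma^+$, $\pi^+$, and $\beta^+$ are increasing in $\theta$. In particular, these profiles depend only on the players' ordinal preferences.
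\end{corollary}

\subsection{Comparison of the refinements}

A single pass gives the bounds for perfection. For finite games, this extends Theorem~2 of He, Sun, and Xu (2026b) to ordinal complementarities.

\begin{proposition}\label{prop:perfect}
Under Assumption~\ref{ass:ordinal}, $\alpha^+=\lim_kH^k(\oa)$ is the largest perfect equilibrium.
\end{proposition}

We therefore have $\gamma^+\le\pi^+\le\beta^+\le\alpha^+$. The next two examples show that each inequality can be strict.

\begin{example}\label{ex:one}
Firm 1 chooses $a_1\in\{0,1\}$ and earns $a_1(a_2-1)$. Firm 2 chooses $a_2\in\{0,1,2\}$ and earns $0$, $2a_1-1$, or $2a_1-3/2$, respectively.
\end{example}

\begin{example}\label{ex:two}
Players 1 and 2 each choose from $\{-1,0,1\}$. Regardless of the others' actions, these choices pay $-1$, $0$, and $-2$. Player 3 chooses $(y,z)\in\{0,1\}^2$ and earns
\[
y\bigl(\mathbf1_{\{a_2=1\}}-\mathbf1_{\{a_1=-1\}}\bigr)+z\bigl(\mathbf1_{\{a_1=1\}}-\mathbf1_{\{a_2=-1\}}\bigr).
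\]
\end{example}

\begin{claim}\label{claim:examples}
Both games are supermodular.
\begin{enumerate}[label=(\alph*)]
\item In Example~\ref{ex:one}, $\alpha^+=(1,1)$ is proper, but the only stable set is $\{(0,0)\}$.
\item In Example~\ref{ex:two}, player 3 chooses $(0,0)$ in $\gamma^+$, $(1,0)$ in $\pi^+$, and $(1,1)$ in $\beta^+$. There is no largest proper equilibrium.
\end{enumerate}
\end{claim}

In Example~\ref{ex:one}, firm 1 invests in $\alpha^+$ only because it hopes for a mistake toward a strictly dominated action. In Example~\ref{ex:two}, an upward mistake by either opponent can be the likelier one, but properness prevents both coordinates from being profitable at once.

\section{Monotone equilibria in Bayesian games}\label{sec:bayes}

We now use the model of He, Sun, and Xu (2026b), with finite action lattices. Player $i$ has a partially ordered measurable type space $T_i$ with a reference probability $\lambda_i$. There is also a partially ordered measurable space $T_0$ of residual states. Payoffs $u_i(a,t)$ are bounded and measurable. The belief $p_i(\cdot\mid t_i)$ about the residual state and the opponents' types is a transition probability. Each $\lambda_j$-null set of an opponent's types has probability zero under this belief for $\lambda_i$-almost every $t_i$. No common prior is required.

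Write $V_i(a,t_i;g_{-i})$ for the interim payoff against behavioral strategies $g_{-i}$. A pure profile is \emph{monotone} if each strategy agrees almost everywhere with a measurable increasing one.

\begin{assumption}\label{ass:bayes}
Each $u_i$ is supermodular in $a_i$ and has increasing differences in $(a_i,a_{-i})$ and in $(a_i,t)$. Each $p_i(\cdot\mid t_i)$ is stochastically increasing in $t_i$.
\end{assumption}

\begin{definition}\label{def:interim}
A pure profile $\alpha$ is \emph{interim proper} if there are completely mixed behavioral profiles $g^n$ and numbers $\varepsilon_n\to0$ with the following property. For every $i$ and almost every $t_i$, we have $g_i^n(\alpha_i(t_i)\mid t_i)\to1$ and, for all large $n$,
\[
V_i(a,t_i;g^n_{-i})<V_i(a',t_i;g^n_{-i})\quad\Longrightarrow\quad g_i^n(a\mid t_i)\le\varepsilon_ng_i^n(a'\mid t_i).
\]
\end{definition}

Such a profile is perfect in the sense of He, Sun, and Xu (2026b, Definition~3), since $\alpha_i(t_i)$ is eventually a best response.

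\paragraph{Finite types.}
Suppose that $T_0,\ldots,T_N$ are finite and that each $\lambda_i$ has full support. Definition~\ref{def:interim} is then properness in the agent normal form. Consider the normal form with strategy lattices $A_i^{T_i}$ and payoffs $\sum_{t_i}V_i(\alpha_i(t_i),t_i;\alpha_{-i})$. It is supermodular, so Sections~\ref{sec:stable} and~\ref{sec:proper} apply. Positive weights on the types would not change best responses. Under a common prior, its stable sets are therefore those of the ex ante game.

\begin{theorem}\label{thm:finite}
Under Assumption~\ref{ass:bayes}, with finite types, the largest and smallest stable equilibria are pure and monotone. The profiles $\gamma^+$ and $\pi^+$ are also monotone, and $\pi^+$ is interim proper. The profiles $\gamma^+$, $\pi^+$, and $\beta^+$ increase when every $p_i(\cdot\mid t_i)$ increases stochastically, provided Assumption~\ref{ass:bayes} holds in both games.
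\end{theorem}

Monotonicity of $\pi^+$ requires an argument, because the mistakes that support it are nonmonotone strategies. We show that if an upward mistake of one type is likelier than a downward mistake of another, then the same is true after both types are raised.

\paragraph{General types.}
With totally ordered actions, no restriction on types is needed.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:bayes}, if every $A_i$ is a finite chain, there is a pure monotone interim proper equilibrium.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

In finite games, strategic complementarities yield pure and ordered predictions well beyond perfection. Stable equilibria have pure extrema, and the extremal stable sets contain pure proper equilibria. The profiles we construct are easy to compute, respond monotonically to incentives, and are monotone in private information. We have not treated infinite action spaces, or stability with infinitely many types. We also leave open whether Theorem~\ref{thm:general} extends to action lattices that are not chains.

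\appendix
\section*{Appendix A}
\addcontentsline{toc}{section}{Appendix A}
\setcounter{section}{1}

Assumption~\ref{ass:ordinal} is maintained in Sections~\ref{app:prep} to~\ref{app:proper}. Fix $M\ge1$ such that $|\Delta(x)|\le M|\Delta(y)|$ for every gain function $\Delta$ and all $x,y$ with $\Delta(y)\ne0$. An expected gain is then positive if $\Pr(\Delta>0)>M\Pr(\Delta<0)$, and negative under the symmetric condition. Put $\kappa=1/(8NM)$.

\subsection{Technical preparations}\label{app:prep}

A ranking $\succ$ is a strict linear order on a finite lattice. It is \emph{quasisupermodular} if $a\succ a\wedge a'$ implies $a\vee a'\succ a'$. A pair $(a,a')$ is an \emph{ascent} if $a<a'$ and $a'\succ a$. Let $U(\succ)$ be the set of ascents. For profiles of rankings, inclusions of these sets are understood player by player.

In the ranking induced by a list, a pair $a<a'$ is an ascent exactly when its gain vanishes on the list or has a positive first nonzero value. By Assumption~\ref{ass:ordinal}(b), the pair is
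\begin{equation}\label{eq:ascents}
\begin{aligned}
&\text{an ascent for }L_i(\alpha)&&\iff\Delta(\alpha_{-i})>0\ \text{ or }\ \Delta\ge0\text{ everywhere},\\
&\text{not an ascent for }H_i(\alpha)&&\iff\Delta(\alpha_{-i})<0\ \text{ or }\ 0\not\equiv\Delta\le0\text{ everywhere}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rank}
\begin{enumerate}[label=(\alph*)]
\item Every ranking induced by a list is quasisupermodular.
\item Let $\succ$ be quasisupermodular with first action $b$. Then $a\vee b\succ a$ if $a\not\ge b$, and $a\wedge b\succ a$ if $a\not\le b$.
\item If also $U(\succ)\subseteq U(\succ')$, the first action of $\succ'$ lies above $b$.
\item The maps $L$ and $H$ are increasing, and $L\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a\succ a\wedge a'$, so that $a\not\le a'$. At every entry of the list, the sign of the gain of $(a',a\vee a')$ is at least that of $(a\wedge a',a)$. The differences in $h_i$ are positive for both pairs. The first nonzero sign is positive for the second pair, hence also for the first.

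(b) If $a\not\ge b$, then $b\succ a\wedge b$, so $a\vee b\succ a$. If $a\not\le b$ and $a\succ a\wedge b$, then $a\vee b\succ b$, which is impossible.

(c) If $a\not\ge b$, then $(a,a\vee b)$ is an ascent of both rankings, so $a$ is not first in $\succ'$.

(d) By~\eqref{eq:ascents}, both sets of ascents grow with $\alpha$, and every ascent for $L_i(\alpha)$ is one for $H_i(\alpha)$. Apply (c).
\end{proof}

The next lemma relates $L$ and $H$ to best responses in perturbed games. Call $\eta\gg0$ an \emph{upward tremble of size $\varepsilon$} if $\eta_i(\oa_i)=\varepsilon$ and $\sum_{a\ne\oa_i}\eta_i(a)\le\varepsilon^N$ for every $i$. Define \emph{downward trembles} with $\ua_i$ in place of $\oa_i$. Let $A_i^*$ be the set of actions $a$ for which no $a'>a$ has $\Delta_i^{a,a'}\equiv0$. The best response with the largest value of $h_i$ always lies in $A_i^*$.

\begin{lemma}\label{lem:br}
Let $\alpha$ be a pure profile, $\eta\gg0$, $\|\eta\|\le\kappa$, and $\sigma=\tau^\eta$.
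\begin{enumerate}[label=(\alph*)]
\item Suppose that $\tau_j(\{a\mid a\le\alpha_j\})\ge1-\kappa$ for every $j$. Every pair $a<a'$ that is not an ascent for $H_i(\alpha)$ has $\Delta(\sigma_{-i})<0$, and $\BR_i(\sigma_{-i})$ lies below $H_i(\alpha)$.
\item If $\tau\le\alpha$ and $\eta$ is a downward tremble, $\BR_i(\sigma_{-i})$ lies below $L_i(\alpha)$.
\item If $\tau\ge\alpha$, then $\BR_i(\sigma_{-i})\cap A_i^*$ lies above $L_i(\alpha)$.
\item If $\tau\ge\alpha$ and $\eta$ is an upward tremble, $\BR_i(\sigma_{-i})\cap A_i^*$ lies above $H_i(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), we first show that each pair that is not an ascent has a negative expected gain. By~\eqref{eq:ascents}, there are three cases.

If $\Delta(\alpha_{-i})<0$, then $\Delta<0$ at all profiles below $\alpha_{-i}$. The other profiles have probability at most $2N\kappa=1/(4M)$, so the expected gain is negative. If $0\not\equiv\Delta\le0$, complete mixing gives the same conclusion. The remaining case arises only in (b), with $\Delta(\alpha_{-i})=0>\Delta(\ua_{-i})$. The profile $\ua_{-i}$ has probability at least $\varepsilon^{N-1}$, where $\varepsilon$ is the size of the tremble. A profile with $\Delta>0$ is not below $\alpha_{-i}$, so it requires some opponent to tremble to an action other than her smallest. This has probability at most $N\varepsilon^N<\varepsilon^{N-1}/M$.

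Now let $b$ be the first action of the relevant ranking. If $a\not\le b$, then $(a\wedge b,a)$ is not an ascent by Lemma~\ref{lem:rank}(b). Hence $a$ is not a best response.

In (c) and (d), the mirror images of these estimates show that every ascent has a positive expected gain or satisfies $\Delta\equiv0$. If $a\not\ge b$, then $(a,a\vee b)$ is an ascent. Hence $a$ is not a best response or does not belong to $A_i^*$.
\end{proof}

The following fact is a special case of the fixed point transfer of Dold (1976). We recall the standard argument.

\begin{lemma}\label{lem:transfer}
Let $X\subseteq\R^e$ be nonempty, compact, and convex, and let $F:P_\delta\times X\to X$ be continuous. Put $W=\{(\eta,\tau)\mid F(\eta,\tau)=\tau\}$, and let $\partial W$ be its part over $\partial P_\delta$. The projection $p$ induces a nonzero map $H^q(P_\delta,\partial P_\delta)\to H^q(W,\partial W)$.
\end{lemma}

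\begin{proof}
Take a closed ball $D$ centered at zero with $X$ in its interior, and a retraction $r:D\to X$. On $Q=P_\delta\times D$, the map $g(\eta,z)=z-F(\eta,r(z))$ has zero set $W$. Let $u$ and $v$ generate $H^q(P_\delta,\partial P_\delta)$ and $H^e(\R^e,\R^e\setminus\{0\})$. Consider
\[
p^*u\smile g^*v\in H^{q+e}\bigl(Q,(\partial P_\delta\times D)\cup(Q\setminus W)\bigr).
\]
On $P_\delta\times\partial D$, the linear homotopy from $g$ to $z$ has no zeros. This class therefore restricts to a generator of $H^{q+e}(Q,\partial Q)$. If $p^*u$ vanished on $(W,\partial W)$, continuity of \v Cech cohomology would make it vanish on $(O,O\cap(\partial P_\delta\times D))$ for some neighborhood $O$ of $W$. By excision, the cup product would be zero.
\end{proof}

The last two lemmas concern the map $\Psi$. We write $y_{<j}$ and $y_{>j}$ for the coordinates of player $i$'s opponents with indices below and above $j$.

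\begin{lemma}\label{lem:lex}
Let $\succ$ be a profile of quasisupermodular rankings. Let $\Delta\not\equiv0$ be a gain function of player $i$, and let $x$ be the first profile in $\ell_i(\succ)$ with $\Delta(x)\ne0$.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta(x)>0>\Delta(y)$, there are $j\ne i$ and $z_j>y_j$ with $z_j\succ_jy_j$ and $\Delta(y_{<j},z_j,\oa_{>j})>0$.
\item If $\Delta(x)<0<\Delta(y)$, there are $j\ne i$ and $z_j<y_j$ with $z_j\succ_jy_j$ and $\Delta(y_{<j},z_j,\ua_{>j})<0$.
\item If $U(\succ)\subseteq U(\succ')$, then $U(\Psi(\succ))\subseteq U(\Psi(\succ'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Single crossing gives $\Delta(x\wedge y)<0$, so $x$ strictly precedes $x\wedge y$. These profiles first differ at the smallest $j$ with $x_j\not\le y_j$. Thus $x_j\succ_jx_j\wedge y_j$, and quasisupermodularity gives $z_j=x_j\vee y_j\succ_jy_j$. By the choice of $j$, we have $(y_{<j},z_j,\oa_{>j})\ge x$, so the gain there is positive.

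(b) Now $\Delta(x\vee y)>0$, so $x$ strictly precedes $x\vee y$. At the smallest $j$ with $y_j\not\le x_j$, we have $x_j\succ_jx_j\vee y_j$. Quasisupermodularity rules out $y_j\succ_jx_j\wedge y_j$. Take $z_j=x_j\wedge y_j$, and note that $(y_{<j},z_j,\ua_{>j})\le x$.

(c) Consider an ascent of $\Psi_i(\succ)$ with $\Delta\not\equiv0$, and any $y$ with $\Delta(y)<0$. The pair $(y_j,z_j)$ from (a) is also an ascent of $\succ_j'$. Hence $y$ is preceded in $\ell_i(\succ')$ by a profile with positive gain. The first nonzero gain on that list is therefore positive.
\end{proof}

Fix $0<\varepsilon<\min\{\kappa/2,1/(M|A|)\}$. For $j=N,N-1,\ldots,1$, define recursively
\begin{equation}\label{eq:scales}
\varepsilon_j=\varepsilon\prod_{k>j}m_k,\qquad m_j=\varepsilon_j^{|A_j|}.
\end{equation}
We say that $\sigma_j$ \emph{lies above} $\succ_j$ if $\sigma_j(\oa_j)\ge m_j$ and $\sigma_j(a)\le\varepsilon_j\sigma_j(a')$ for every ascent $(a,a')$. It \emph{lies below} $\succ_j$ if $\sigma_j(\ua_j)\ge m_j$ and $\sigma_j(a')\le\varepsilon_j\sigma_j(a)$ for every pair $a<a'$ that is not an ascent. Both conditions define compact convex sets.

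\begin{lemma}\label{lem:signs}
Let $\succ$ be a profile of quasisupermodular rankings, and let $a<a'$ in $A_i$.
\begin{enumerate}[label=(\alph*)]
\item If each $\sigma_j$, $j\ne i$, lies above $\succ_j$ and $(a,a')\in U(\Psi_i(\succ))$, then $\Delta(\sigma_{-i})\ge0$.
\item If each $\sigma_j$, $j\ne i$, lies below $\succ_j$ and $(a,a')\notin U(\Psi_i(\succ))$, then $\Delta(\sigma_{-i})<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\Delta\not\equiv0$. For $y$ with $\Delta(y)<0$, take $z=(y_{<j},z_j,\oa_{>j})$ from Lemma~\ref{lem:lex}(a). By~\eqref{eq:scales},
\[
\sigma_{-i}(y)\le\varepsilon_j\,\sigma_{<j}(y_{<j})\,\sigma_j(z_j)\le\varepsilon\,\sigma_{-i}(z).
\]
Summing over $y$ gives $\Pr(\Delta<0)\le\varepsilon|A|\Pr(\Delta>0)$. Moreover, $\Pr(\Delta>0)\ge\sigma_{-i}(\oa_{-i})>0$. Since $\varepsilon|A|<1/M$, the expected gain is positive.

(b) Here $\Delta\not\equiv0$. The same estimate, with Lemma~\ref{lem:lex}(b), makes the expected gain negative.
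\end{proof}

\subsection{Proofs for Section~\ref{sec:stable}}\label{app:stable}

The proof has four steps. Step 1 bounds every stable set. Step 2 identifies the equilibria of a restricted game at upward and downward trembles. Steps 3 and 4 extract a stable germ from the restricted game.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\noindent Step 1. Let $E$ be a stable germ, and take $\delta\le\kappa$ for which Definition~\ref{def:stable} holds. A projection that misses an interior point $\eta$ factors through $(P_\delta\setminus\{\eta\},\partial P_\delta)$, which has zero cohomology. Hence $E$ has a point over every interior $\eta$.

Take a downward tremble $\eta$ in the interior of $P_\delta$, and $(\eta,\tau)\in E$. Starting from $\tau\le\oa$, Lemma~\ref{lem:br}(b) gives $\tau\le L^k(\oa)$ for every $k$. Thus $\tau\le\gamma^+$. Letting $\delta\to0$ yields a point of $E_0$ below $\gamma^+$.

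In the connected set $E_\delta\setminus\partial E_\delta$, the points with $\tau\le\beta^+$ form a closed subset, which we have just shown to be nonempty. Since $H(\beta^+)=\beta^+$, Lemma~\ref{lem:br}(a) identifies it with the open subset on which $\tau_j(\{a\mid a\le\beta_j^+\})>1-\kappa$ for all $j$. It is therefore the whole set. By density, $\tau\le\beta^+$ on $E_0$. Both conclusions pass to Hausdorff limits, which proves (i).

\step{2} Put $B_i=\{a\in A_i^*\mid\gamma_i^+\le a\le\beta_i^+\}$, which contains $\beta_i^+$. Let $X$ be the set of mixed profiles supported on $\prod_iB_i$. Since $L(\gamma^+)=\gamma^+$ and $H(\beta^+)=\beta^+$, Lemma~\ref{lem:br}(a),(c) gives
\begin{equation}\label{eq:absorb}
\varnothing\ne\BR_i(\tau^\eta_{-i})\cap A_i^*\subseteq B_i\qquad\text{for }\tau\in X,\ \eta\gg0,\ \|\eta\|\le\kappa.
\end{equation}
Let $W$ consist of the pairs $(\eta,\tau)\in P_\kappa\times X$ such that each $\tau_i$ is supported on maximizers of $u_i(\cdot,\tau_{-i}^\eta)$ over $B_i$. This set is compact and semialgebraic. It is the fixed point set of the continuous map that sends $(\eta,\tau)$ to the point of $X$ nearest to $\tau+(u_i(a,\tau_{-i}^\eta))_{i,\,a\in B_i}$. In particular, it has a point over every $\eta\in P_\kappa$. By~\eqref{eq:absorb}, the set $Y=\{(\eta,\tau)\in W\mid\eta\gg0\}$ is contained in $\EE$.

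Over an upward tremble, Lemma~\ref{lem:br}(d) gives $\tau\ge H^k(\gamma^+)$ for every $k$. The only point of $W$ there has $\tau=\beta^+$. Over a downward tremble, the argument in Step 1 leaves only $\tau=\gamma^+$.

\step{3} Apply semialgebraic triviality (Bochnak, Coste, and Roy, 1998, Theorem~9.3.2) to the function $\|\eta\|$ on $W$, compatibly with $Y$. It gives $\delta_0\in(0,\kappa)$ and a homeomorphism of $W\cap\{0<\|\eta\|<\delta_0\}$ onto a product $(0,\delta_0)\times W'$. The first coordinate is $\|\eta\|$, and $Y$ corresponds to a product $(0,\delta_0)\times Y'$. Each of the finitely many components of $Y\cap\{\|\eta\|<\delta_0\}$ thus corresponds to $(0,\delta_0)$ times a component of $Y'$.

The upward trembles of size less than $\delta_0/2$ form a connected set. The points $(\eta,\beta^+)$ over them therefore lie in a single component $C$. Let $E$ be the closure of $C$, a closed semialgebraic subset of $\EE$. For $\delta<\delta_0$, we have $E_\delta\setminus\partial E_\delta=C\cap\{\|\eta\|<\delta\}$. The product structure shows that this set is connected and dense in $E_\delta$.

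\step{4} Fix $\delta<\delta_0$, and put $W''=W_\delta\setminus(E_\delta\setminus\partial E_\delta)$. The removed set is open and closed in $W_\delta\setminus\partial W_\delta$. Hence $W''$ is compact, and restriction gives an isomorphism
\[
H^q(W_\delta,\partial W_\delta)\cong H^q(E_\delta,\partial E_\delta)\oplus H^q(W'',\partial W_\delta).
\]
By Lemma~\ref{lem:transfer}, the generator of $H^q(P_\delta,\partial P_\delta)$ has a nonzero image on the left. The projection of $W''$ misses every small upward tremble, so the image in the second summand is zero. The image in the first is therefore nonzero, and $E$ is a stable germ.

Put $S^+=E_0\subseteq X$. The germ has a point over every small upward or downward tremble. By Step 2, $S^+$ contains $\beta^+$ and $\gamma^+$, which proves (ii).
\end{proof}

\subsection{Proofs for Section~\ref{sec:proper}}\label{app:proper}

The proof of Theorem~\ref{thm:proper} has four steps. Step 1 shows that the ascents in~\eqref{eq:iteration} stabilize. Step 2 defines two correspondences on a common convex set. Step 3 shows that fixed points of the first are $\varepsilon$-proper and nearly pure. Step 4 uses the second to connect one of them to the stable germ.

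\begin{proof}[Proof of Theorem~\ref{thm:proper}]
\noindent Step 1. All rankings in~\eqref{eq:iteration} are quasisupermodular by Lemma~\ref{lem:rank}(a). The first profile of $\succ^0$ is $\beta^+$, so $\ell_i(\succ^0)$ begins with $\beta^+_{-i}$. Consider a pair $a<a'$ that is not an ascent of $\succ_i^0$. By~\eqref{eq:ascents}, its first nonzero gain on $\ell_i(\succ^0)$ is negative. Thus $U(\succ^1)\subseteq U(\succ^0)$.

By Lemma~\ref{lem:lex}(c), the sets $U(\succ^k)$ decrease, and they remain constant once two consecutive ones agree. Within $q^2$ rounds, we reach a profile $\succ^*$ with $U(\Psi(\succ^*))=U(\succ^*)$. Let $\pi^+$ be its first profile. Each round sorts the actions by vectors of length $|A_{-i}|+1$, so the computation takes polynomial time.

\step{2} Use $B_i$, $Y$, $C$, and $\delta_0$ from the proof of Theorem~\ref{thm:stable}. Fix $\varepsilon<\delta_0/2$ and the scales~\eqref{eq:scales}. Choose an upward tremble $\widehat\eta$ of size $\varepsilon$ with $\widehat\eta_i(a)\le\varepsilon_i\widehat\eta_i(a')$ whenever $a<a'$. Weights that fall fast enough as $h_i$ decreases have this property. Let $\mu>0$ be the smallest of the numbers $m_i$ and $\widehat\eta_i(a)$.

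Let $Z_i$ be the set of pairs $(\eta_i,\xi_i)$ of nonnegative vectors such that $\sigma_i=\eta_i+\xi_i$ belongs to $\Sigma_i$ and
\[
\min_a\eta_i(a)\ge\mu,\qquad|\eta_i|\le2\varepsilon,\qquad\supp\xi_i\subseteq B_i,\qquad\sigma_i\text{ lies above }\succ_i^*.
\]
The set $Z=\prod_iZ_i$ is compact and convex. For a point of $Z$, put $\tau_i=\xi_i/|\xi_i|$, so that $\tau\in X$ and $\sigma=\tau^\eta$. If $b\in B_i$ is not the lower action of any ascent of $\succ_i^*$, then
\begin{equation}\label{eq:member}
\bigl(\widehat\eta_i,(1-|\widehat\eta_i|)\delta_b\bigr)\in Z_i.
\end{equation}
The action $\beta_i^+$ qualifies, because it is first in $\succ_i^0$. Hence $Z$ is nonempty.

At a point of $Z$, both $\Phi_i^0$ and $\Phi_i^1$ consist of pairs $(\eta_i',\xi_i')\in Z_i$ with $\supp\xi_i'\subseteq\BR_i(\sigma_{-i})$. For $\Phi_i^1$, we also require $\eta_i'=\widehat\eta_i$. For $\Phi_i^0$, we require that $\sigma_i'=\eta_i'+\xi_i'$ satisfy
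\begin{equation}\label{eq:myerson}
\min_a\sigma_i'(a)\ge m_i,\qquad\sigma_i'(a)\le\varepsilon_i\sigma_i'(a')\ \text{ whenever }u_i(a,\sigma_{-i})<u_i(a',\sigma_{-i}).
\end{equation}
Both correspondences have closed graphs and convex values.

To see that the values are nonempty, rank $A_i$ by $u_i(\cdot,\sigma_{-i})$, breaking ties by $h_i$. The first action $b$ lies in $B_i$ by~\eqref{eq:absorb}. By Lemma~\ref{lem:signs}(a) and Step 1, every ascent of $\succ_i^*$ is an ascent of this ranking. Thus~\eqref{eq:member} gives a point of $\Phi_i^1$. Next, let $\sigma_i'$ assign weight proportional to $\varepsilon_i^k$ to the $k$th action. It satisfies~\eqref{eq:myerson} and lies above $\succ_i^*$, and $\sigma_i'(b)\ge1-\varepsilon_i$. Put $\xi_i'=(\sigma_i'(b)-m_i)\delta_b$ and $\eta_i'=\sigma_i'-\xi_i'$. Then $|\eta_i'|\le\varepsilon_i+m_i\le2\varepsilon$, so this pair belongs to $\Phi_i^0$.

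\step{3} Kakutani's theorem gives a fixed point of $\Phi^0=\prod_i\Phi_i^0$. At any such point, $\sigma$ is $\varepsilon$-proper by~\eqref{eq:myerson}. Since $\tau\le\beta^+$, Lemma~\ref{lem:br}(a) and~\eqref{eq:myerson} show that each $\sigma_i$ lies below $\succ_i^0$. Lemma~\ref{lem:signs}(b) and~\eqref{eq:myerson} then show by induction that it lies below $\succ_i^k$ for every $k$. Hence $\sigma_i$ lies both above and below $\succ_i^*$.

Let $a\ne\pi_i^+$. If $a\not\ge\pi_i^+$, then $(a,a\vee\pi_i^+)$ is an ascent of $\succ_i^*$ by Lemma~\ref{lem:rank}(b). If $a>\pi_i^+$, then $(\pi_i^+,a)$ is not an ascent. In either case, $\sigma_i(a)\le\varepsilon$. The profile $\pi^+$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves that it is proper.

\step{4} For $s\in[0,1]$, put $\Phi^s=(1-s)\Phi^0+s\Phi^1$. This correspondence from $[0,1]\times Z$ to $Z$ has a closed graph and nonempty convex values. By the theorem of Browder (1960), as extended to such correspondences by Mas-Colell (1974), there is a connected set of pairs $(s,z)$ with $z\in\Phi^s(z)$ that meets both $s=0$ and $s=1$.

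At every such pair, $\supp\xi_i\subseteq\BR_i(\sigma_{-i})$ for all $i$. The associated points $(\eta,\tau)$ therefore form a connected subset of $Y\cap\{\|\eta\|<\delta_0\}$. At $s=1$, we have $\eta=\widehat\eta$, so the point is $(\widehat\eta,\beta^+)\in C$. The whole subset thus lies in $C$, including a point arising from a fixed point of $\Phi^0$. By Step 3, these points converge to $(0,\pi^+)$ as $\varepsilon\to0$. Hence $\pi^+\in S^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
For a fixed list, the set of ascents grows with $\theta$. By Lemma~\ref{lem:rank}(c),(d), the maps $L$ and $H$ increase with $\theta$, and so do $\gamma^+$ and $\beta^+$. Equation~\eqref{eq:ascents} then shows that $U(\succ^0)$ grows with $\theta$. By Lemma~\ref{lem:lex}(c) and induction, so does every $U(\succ^k)$. Lemma~\ref{lem:rank}(c) gives the result for $\pi^+$. For two games with the same ordinal preferences, the comparison applies in both directions.
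\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perfect}]
If $\tau$ is perfect and $\tau\le\alpha$, apply Lemma~\ref{lem:br}(a) along a supporting sequence to obtain $\tau\le H(\alpha)$. Iterating from $\oa$ gives $\tau\le\alpha^+$. Since $H(\alpha^+)=\alpha^+$, Lemma~\ref{lem:br}(a),(d) gives $(\eta,\alpha^+)\in\EE$ for every small upward tremble $\eta$. Thus $\alpha^+$ is perfect.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:examples}]
All gains increase in the opponents' actions. Each payoff is supermodular in own action, being either defined on a chain or additive.

(a) We have $H(1,2)=H(1,1)=(1,1)$. Against $a_1=1$, firm 2 ranks its actions in the order $1,2,0$. Give them weights proportional to $1,\varepsilon,\varepsilon^2$. Firm 1 then strictly prefers action $1$, so $(1,1)$ is proper. The iterates of $L$ are $(1,2),(1,1),(0,1),(0,0)$, and $H(0,0)=(0,0)$. Hence $\beta^+=(0,0)$ is the only stable equilibrium.

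(b) Players 1 and 2 always rank their actions in the order $0,-1,1$. Player 3's gains from $y$ and from $z$ are both zero at $(0,0)$, negative at $(-1,-1)$, and positive at $(1,1)$. This gives $\gamma^+$ and $\beta^+$. Her list begins with $(0,0),(0,-1),(0,1)$, so she chooses $(1,0)$ in $\pi^+$. By symmetry, she chooses $(0,1)$ in another proper equilibrium.

In an $\varepsilon$-proper profile with $\varepsilon<1$, we have $\sigma_j(1)<\sigma_j(-1)$ for $j=1,2$. The sum of her two gains is then negative, so $(1,1)$ is strictly worse than $(0,0)$. No proper equilibrium uses $(1,1)$, whereas a common upper bound of the two equilibria must use it with probability one.
\end{proof}

\subsection{Proofs for Section~\ref{sec:bayes}}

The proof of Theorem~\ref{thm:finite} has four steps. Step 1 defines a class of regular lists. Step 2 derives two properties of the rankings they induce. Step 3 shows that $\Psi$ preserves regularity, and Step 4 concludes.

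\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\noindent Step 1. Choose each injective increasing $h_i$ to be a sum of functions of the individual types' actions. A ranking induced by a list then compares sums over types. In particular, if $\alpha^*$ is its first strategy, resetting the action of any one type to that in $\alpha^*$ weakly improves the rank of any strategy.

Fix a list of strategy profiles of player $i$'s opponents. For functions $F,G$ of these profiles, write $F\succeq G$ if $F-G$ vanishes on the list or has a positive first nonzero value. This relation is complete, transitive, and compatible with addition. Call $(F,F')$ a \emph{coupled pair} if
\[
F(\alpha_{-i})=\sum_\omega f_\omega\bigl(\alpha_{-i}(t^\omega)\bigr),\qquad
F'(\alpha_{-i})=\sum_\omega f'_\omega\bigl(\alpha_{-i}(s^\omega)\bigr),
\]
for finitely many opponents' type profiles $t^\omega\le s^\omega$ and increasing functions $f_\omega\le f'_\omega$ on $A_{-i}$. Sums of coupled pairs are coupled.

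Write $v(a,t)$ for the function $V_i(a,t;\cdot)$. Stochastically ordered distributions on a finite ordered set have an ordered coupling (Strassen, 1965). Hence, for $a\le a'$ and $t\le t'$, Assumption~\ref{ass:bayes} makes
\[
\bigl(v(a',t)-v(a,t),\ v(a',t')-v(a,t')\bigr)
\]
a coupled pair. Call the list \emph{regular} if $F\succeq0$ implies $F'\succeq0$ for every coupled pair. A list of monotone profiles is regular, because $F\le F'$ at every monotone profile.

\step{2} Let $\succ$ be induced by a regular list, with first strategy $\alpha^*$. Thus $v(\alpha^*(t),t)\succeq v(a,t)$ for all $a,t$. For $t\le t'$, put $b=\alpha^*(t)$ and $b'=\alpha^*(t')$. Supermodularity gives
\[
v(b\vee b',t)-v(b',t)\ge v(b,t)-v(b\wedge b',t)\succeq0.
\]
By regularity, $v(b\vee b',t')\succeq v(b',t')$. Ties favor higher actions, so $b\vee b'=b'$. Hence $\alpha^*$ is monotone.

Let $\alpha^*[t\uparrow a]$ replace $\alpha^*(t)$ by $\alpha^*(t)\vee a$, and let $\alpha^*[r\downarrow d]$ replace $\alpha^*(r)$ by $\alpha^*(r)\wedge d$. We claim that if $t\le t'$, $r\le r'$, $a\not\le\alpha^*(t')$, and $\alpha^*(r)\not\le d$, then
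\begin{equation}\label{eq:mistakes}
\alpha^*[t\uparrow a]\succ\alpha^*[r\downarrow d]\quad\Longrightarrow\quad\alpha^*[t'\uparrow a]\succ\alpha^*[r'\downarrow d].
\end{equation}
Put $c=\alpha^*(r)$, $c'=\alpha^*(r')$, and $d'=c'\wedge d$. The hypothesis gives
\[
[v(b\vee a,t)-v(b,t)]+[v(c,r)-v(c\wedge d,r)]\succeq0.
\]
Supermodularity and the optimality of $b$ at $t$ imply
\begin{align*}
v(b'\vee a,t)-v(b',t)&\ge v(b\vee a,t)-v((b\vee a)\wedge b',t)\succeq v(b\vee a,t)-v(b,t),\\
v(c\vee d',r)-v(d',r)&\ge v(c,r)-v(c\wedge d,r).
\end{align*}
The sum of the two left sides is therefore $\succeq0$. By regularity, this remains true when $t,r$ are replaced by $t',r'$. Since $v(c',r')\succeq v(c\vee d',r')$, we obtain
\[
[v(b'\vee a,t')-v(b',t')]+[v(c',r')-v(d',r')]\succeq0.
\]
As $\alpha^*[t'\uparrow a]>\alpha^*[r'\downarrow d]$, a tie also favors the former strategy. This proves~\eqref{eq:mistakes}.

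\step{3} Suppose that every $\succ_j$ is induced by a regular list, with first strategy $\alpha_j^*$. We show that $\ell_i(\succ)$ is regular. Otherwise, there is a coupled pair with $F\succeq0$ such that the first profile $x$ with $F'(x)\ne0$ has $F'(x)<0$. The profile $\alpha^*_{-i}$ is first and monotone, so $F'\ge F\ge0$ there, and $x\ne\alpha_{-i}^*$. Let $j$ be the smallest index with $x_j\ne\alpha_j^*$.

Let $K_0$ be the set of profiles that agree with $\alpha^*$ at indices up to $j$. Let $K_1$ be the set of those that agree with it at indices below $j$. Both are initial segments of the list, and $x\in K_1\setminus K_0$. Thus $F'=0$ on $K_0$. We use $\oa$ and $\ua$ also for constant strategies. On $K_0$,
\[
F\le F(\alpha^*_{\le j},\oa_{>j})\le F'(\alpha^*_{\le j},\oa_{>j})=0.
\]
Since $F\succeq0$, it follows that $F=0$ on $K_0$ as well. All summands of $F$ and $F'$ are increasing, so each is constant on $K_0$. At $\alpha^*_{-i}$, corresponding summands are ordered and their sums agree, so the constants coincide. They sum to zero, and subtracting them leaves $F$ and $F'$ unchanged. We may thus assume that every summand vanishes on $K_0$.

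For actions $a\in A_j$ and $a_{>j}$, define
\[
\phi_\omega(a,a_{>j})=f_\omega(\alpha^*_{<j}(t^\omega),a,a_{>j}),\qquad
\phi'_\omega(a,a_{>j})=f'_\omega(\alpha^*_{<j}(s^\omega),a,a_{>j}).
\]
These functions are increasing, with $\phi_\omega\le\phi'_\omega$ and $\phi_\omega(\alpha_j^*(t_j^\omega),\cdot)=\phi'_\omega(\alpha_j^*(s_j^\omega),\cdot)=0$.

Since $F'(x)<0$, some $\omega$ has $\phi'_\omega(d,\ua_{>j})<0$, where $r=t_j^\omega$, $r'=s_j^\omega$, and $d=x_j(r')$. Then $\phi_\omega(d,\ua_{>j})<0$. Hence $\alpha_j^*(r)\not\le d$, and $F(\alpha^*_{<j},\alpha_j^*[r\downarrow d],\ua_{>j})<0$. As $F\succeq0$, an earlier profile $y\in K_1$ has $F(y)>0$. On $K_1$, we have $F\le0$ whenever player $j$'s strategy lies below $\alpha_j^*$. Therefore $y_j\ne\alpha_j^*[r\downarrow d]$, and so $y_j\succ_j\alpha_j^*[r\downarrow d]$.

Since $F(y)>0$, some $\omega'$ has $\phi_{\omega'}(a,\oa_{>j})>0$, where $t=t_j^{\omega'}$, $t'=s_j^{\omega'}$, and $a=y_j(t)$. Then $\phi'_{\omega'}(a,\oa_{>j})>0$. Hence $a\not\le\alpha_j^*(t')$, and
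\begin{equation}\label{eq:earlier}
F'(\alpha^*_{<j},\alpha_j^*[t'\uparrow a],\oa_{>j})>0.
\end{equation}
Reset $y_j$ to $\alpha_j^*$ at all types other than $t$, and then take the join with $\alpha_j^*$. By Step 1 and Lemma~\ref{lem:rank}(b), $\alpha_j^*[t\uparrow a]$ is ranked weakly ahead of $y_j$. Likewise, $\alpha_j^*[r'\downarrow d]$ is ranked weakly ahead of $x_j$. Now~\eqref{eq:mistakes} gives $\alpha_j^*[t'\uparrow a]\succ_jx_j$. The profile in~\eqref{eq:earlier} thus precedes $x$, a contradiction.

\step{4} At a monotone profile, the lists defining $L$ and $H$ are regular. Step 2 makes all their iterates monotone, including $\gamma^+$ and $\beta^+$. By Step 3, all lists used in~\eqref{eq:iteration} are regular, so $\pi^+$ is monotone. Reversing the action and type orders gives the result for the smallest stable equilibrium.

Let $\sigma$ be $\varepsilon$-proper in the normal form, with associated behavioral profile $g$. Suppose that $V_i(a,t_i;g_{-i})<V_i(a',t_i;g_{-i})$. Replacing $a$ by $a'$ at $t_i$ is a bijection between the strategies that use these actions, and it strictly raises the payoff. Summing gives $g_i(a\mid t_i)\le\varepsilon g_i(a'\mid t_i)$. Hence $\pi^+$ is interim proper.

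Finally, the gains of an ordered pair of strategies under lower and higher beliefs form a coupled pair. On a regular list, the set of ascents therefore grows with beliefs. The proof of Corollary~\ref{cor:cs} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Order the rankings of the chain $A_i$ by inclusion of their ascents. This is the weak order on permutations. It is a finite lattice $\mathcal R_i$, and a larger ranking is reached by successive swaps of neighboring positions, each moving the higher action forward (Bj\"orner and Brenti, 2005, Sections~3.1--3.2). For $\varepsilon\in(0,1)$, let $w^\varepsilon(\succ)$ assign weight proportional to $\varepsilon^k$ to the $k$th action. Each swap moves probability to a higher action, so $w^\varepsilon$ is increasing in the stochastic order.

We use two facts from He, Sun, and Xu (2026b). By their Lemma~7(a), monotone profiles of maps $\rho_i:T_i\to\mathcal R_i$, identified almost everywhere, form a complete lattice. By their Lemma~8, the interim gain from a higher action is measurable and increases almost everywhere when the opponents' strategies increase stochastically almost everywhere. It is also increasing in own type when those strategies are stochastically increasing in type.

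For a monotone profile $\rho$, put $g_j^\varepsilon(\cdot\mid t_j)=w^\varepsilon(\rho_j(t_j))$. Let $\Gamma_i^\varepsilon(\rho)(t_i)$ rank the actions by $V_i(\cdot,t_i;g_{-i}^\varepsilon)$, with ties favoring higher actions. Its ascents are the pairs with nonnegative interim gain. Thus $\Gamma^\varepsilon$ is an increasing map of the complete lattice into itself.

Up to a common positive factor, each interim payoff is a polynomial in $\varepsilon$. At every type, the ranking $\Gamma_i^\varepsilon(\rho)(t_i)$ is therefore constant for small $\varepsilon$. The pointwise limit $\Gamma=\lim_n\Gamma^{1/n}$ is again an increasing map of the lattice into itself. It has a fixed point $\rho$ by the theorem of Tarski (1955).

Let $\alpha_i(t_i)$ be the first action of $\rho_i(t_i)$. Every ranking of a chain is quasisupermodular, so $\alpha$ is monotone by Lemma~\ref{lem:rank}(c). The profiles $g^{1/n}$ converge to $\alpha$. At almost every type, $\rho_i(t_i)$ eventually ranks the actions by their payoffs against $g_{-i}^{1/n}$. Definition~\ref{def:interim} therefore holds with $\varepsilon_n=1/n$.
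\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bj\"orner, A., and F. Brenti (2005). \emph{Combinatorics of Coxeter Groups}. Springer.
\item Blume, L., A. Brandenburger, and E. Dekel (1991). Lexicographic probabilities and equilibrium refinements. \emph{Econometrica} 59, 81--98.
\item Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\item Browder, F. E. (1960). On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasiliensis Mathematicae} 4, 183--191.
\item Carbonell-Nicolau, O., and R. P. McLean (2015). On equilibrium refinements in supermodular games. \emph{International Journal of Game Theory} 44, 869--890.
\item Che, Y.-K., J. Kim, and F. Kojima (2026). Monotone comparative statics without lattices. arXiv:1911.06442.
\item Dold, A. (1976). The fixed point transfer of fibre-preserving maps. \emph{Mathematische Zeitschrift} 148, 215--244.
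\item He, W., Y. Sun, and H. Xu (2026a). Monotone equilibrium, admissibility and perfection. arXiv:2509.01358.
\item He, W., Y. Sun, and H. Xu (2026b). Extremal perfect monotone equilibria in Bayesian games with strategic complementarities. arXiv preprint, October 2026.
\item Kalai, E., and D. Samet (1984). Persistent equilibria in strategic games. \emph{International Journal of Game Theory} 13, 129--144.
\item Kohlberg, E., and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54, 1003--1037.
\item Kultti, K., and H. Salonen (1997). Undominated equilibria in games with strategic complementarities. \emph{Games and Economic Behavior} 18, 98--115.
\item Mas-Colell, A. (1974). A note on a theorem of F. Browder. \emph{Mathematical Programming} 6, 229--233.
\item Mertens, J.-F. (1989, 1991). Stable equilibria: a reformulation, Parts I and II. \emph{Mathematics of Operations Research} 14, 575--625, and 16, 694--753.
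\item Milgrom, P., and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.
\item Milgrom, P., and C. Shannon (1994). Monotone comparative statics. \emph{Econometrica} 62, 157--180.
\item Myerson, R. B. (1978). Refinements of the Nash equilibrium concept. \emph{International Journal of Game Theory} 7, 73--80.
\item Neary, P. R. (2026). On the equilibrium lattice of supermodular games. arXiv:2611.24614.
\item Quah, J. K.-H., and B. Strulovici (2012). Aggregating the single crossing property. \emph{Econometrica} 80, 2333--2348.
\item Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{International Journal of Game Theory} 4, 25--55.
\item Sobel, J. (2019). Iterated weak dominance and interval-dominance supermodular games. \emph{Theoretical Economics} 14, 71--102.
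\item Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.
\item Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5, 285--309.
\item Topkis, D. M. (1979). Equilibrium points in nonzero-sum $n$-person submodular games. \emph{SIAM Journal on Control and Optimization} 17, 773--787.
\item van Damme, E. (1984). A relation between perfect equilibria in extensive form games and proper equilibria in normal form games. \emph{International Journal of Game Theory} 13, 1--13.
\item Van Zandt, T., and X. Vives (2007). Monotone equilibria in Bayesian games of strategic complementarities. \emph{Journal of Economic Theory} 134, 339--360.
\item Vives, X. (1990). Nash equilibrium with strategic complementarities. \emph{Journal of Mathematical Economics} 19, 305--321.
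\end{list}

\end{document}
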